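# A short proof of the Dirichlet heat kernel estimates for jump kernels that blow up at the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Kim, Song and Vondraček recently obtained sharp two-sided heat kernel estimates for killed jump processes whose jump kernels blow up at the boundary of a $C^{1,\eta}$ open set. We give a short proof of their theorem in full generality. Like theirs, it starts from the heat kernel estimate for the unkilled process and an elliptic exit estimate. The upper bound, which was the main difficulty, follows from the Chapman–Kolmogorov equation and one telescoping sum.

## 1. Introduction

### Setting

The setting is that of [1]. Let $d\ge1$ and $0<\alpha<2$. Let $D\subset\mathbb R^d$ be a $C^{1,\eta}$ open set with characteristics $(\widehat R,\Lambda)$, whose boundary has Assouad dimension $d-1$. The last condition is automatic for bounded $D$. Write $\delta(x)=\operatorname{dist}(x,D^c)$ and $B_D(x,\rho)=B(x,\rho)\cap D$.

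Let $\Phi:[0,\infty)\to[1,\infty)$ be continuous and increasing, with $\Phi(0)=1$ and upper Matuszewska index $\bar\beta<1\wedge\alpha$. Fix $A_0\in(0,\infty]$ and write $[a]=a\wedge A_0$. For every $\beta>\bar\beta$,
$$
\Phi(\lambda a)\le C_\beta\lambda^\beta\Phi(a),\qquad [\lambda a]\le\lambda[a]\qquad(\lambda\ge1,\ a\ge0).\tag{1}
$$
The jump kernel is symmetric and satisfies
$$
J(x,y)=\frac{\mathcal B(x,y)}{|x-y|^{d+\alpha}},\qquad 
\mathcal B(x,y)\asymp\Phi\Big(\frac{[|x-y|]^2}{[\delta(x)][\delta(y)]}\Big).\tag{A}
$$
Let $\bar X$ be the conservative Hunt process on $\bar D$ associated with the closure of the form
$$
\tfrac12\iint_{D\times D}(u(x)-u(y))^2J(x,y)\,dx\,dy,\qquad u\in\mathrm{Lip}_c(\bar D).
$$
Let $X=X^\kappa$ be $\bar X$ killed on leaving $D$ and at rate $\kappa\ge0$. Write $\zeta$ for its lifetime and $\tau_U$ for its exit time from $U\subset D$, so that $\tau_U\le\zeta$. The semigroups of $X$ and $\bar X$ are $P_t$ and $\bar P_t$.

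We assume conditions (B1), (B2) and (K) of [1], which are reproduced in the Appendix. They determine an exponent $p$ and give
$$
0<p<\alpha-\bar\beta,\qquad \kappa(x)\le C(\delta(x)\wedge1)^{-\alpha}.\tag{2}
$$

**Throughout, $r=t^{1/\alpha}$.** Put
$$
\omega_r(x)=1\wedge\frac{\delta(x)}r,\qquad h_t(x)=\omega_r(x)^p .
$$
Spatial integrals are over $D$. Constants in $\lesssim$ and $\asymp$ may depend on the data and on a time horizon $T$, but not on points or times.

### Quoted results

We use two earlier results, both of which [1] also quotes without proof. The first concerns only the unkilled process, and the second involves no fixed time.

**(H)** [2, Theorem 1.2]. *The process $\bar X$ has a jointly continuous transition density $\bar p_t(x,y)$ on $(0,\infty)\times\bar D\times\bar D$. For every $T>0$ and all $t\le T$,*
$$
\bar p_t(x,y)\asymp r^{-d}\wedge\left(\frac{t}{|x-y|^{d+\alpha}}\,
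\Phi\Big(\frac{[|x-y|]^2}{[\delta(x)\vee r][\delta(y)\vee r]}\Big)\right).
$$

**(E)** [3, Theorem 6.2, with the radius rescaled]. *There is $r_1>0$ such that for $Q\in\partial D$, $0<\rho\le r_1$, $U=B_D(Q,\rho)$ and $x\in B_D(Q,\rho/2)$,*
$$
\mathbb P_x(X_{\tau_U}\in D)\asymp
\rho^{-\alpha}\,\mathbb E_x\int_0^{\tau_U}\Phi\Big(\frac{\rho}{\delta(X_s)}\Big)ds
\asymp\Big(\frac{\delta(x)}\rho\Big)^p .
$$

Conditions (B1), (B2) and (K) enter only through (2) and (E). We also use the standard Lévy system formula [8] in the following form. If $U\subset D$ is open, $x\in U$, and $g(s,w)\ge0$ is Borel and vanishes for $w\in U$, then
$$
\mathbb E_x\big[g(\tau_U,X_{\tau_U});\ \tau_U<\zeta\big]\ \ge\ 
\mathbb E_x\int_0^{\tau_U}\!\!\int g(s,w)J(X_s,w)\,dw\,ds.\tag{L}
$$

### The theorem

**Theorem** ([1, Theorems 1.3 and 1.4]). *The process $X$ has a jointly continuous transition density $k_t(x,y)$ on $(0,\infty)\times D\times D$. Let $T>0$.*

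*(i) For $0<t\le T$ and $x,y\in D$,*
$$
k_t(x,y)\asymp\mathbb P_x(\zeta>t)\,\mathbb P_y(\zeta>t)\,\bar p_t(x,y)\asymp h_t(x)h_t(y)\,\bar p_t(x,y).
$$
*Here $\bar p_t$ may be replaced by the explicit expression in (H).*

*(ii) If $D$ is bounded, the largest eigenvalue $-\lambda_1$ of the generator of $X$ is negative, and for $t\ge T$ and $x,y\in D$,*
$$
k_t(x,y)\asymp e^{-\lambda_1t}\delta(x)^p\delta(y)^p\asymp e^{-\lambda_1t}\,\mathbb P_x(\zeta>1)\,\mathbb P_y(\zeta>1).
$$

### Earlier work and what is new

For the fractional Laplacian, estimates of this type are due to Chen, Kim and Song [4]. The factorization through survival probabilities is due to Bogdan, Grzywny and Ryznar [5]. Critical killing without blow-up of the kernel was treated in [6] and [7].

To my knowledge, [1] contains the only previous proof of the theorem above. The obstacle it faces is that, when $\bar\beta>\alpha/2$, the kernel $\bar p_s(z,y)$ can be unbounded as $s\downarrow0$ even with $|z-y|$ bounded below. The upper bound in [1] therefore uses a weighted exit decomposition, time derivatives of Dirichlet heat kernels, negative moments of exit times, and several weighted integral estimates. The lower bound uses a quoted interior heat kernel estimate, lifted points, and exponential tails of exit times.

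The new contribution here is the proof.

* **Upper bound.** Proposition 5 shows that any symmetric semigroup dominated by $\bar p_t$, with mass $\lesssim h_t$, satisfies the factorized upper bound. The proof uses no stopping times. It evaluates the kernel at the target point only at times comparable to $t$, so the obstacle does not arise.
* **Lower bound.** Since $tJ\gtrsim\bar p_t$ all the way to the boundary, one jump between balls around $x$ and $y$ suffices. No interior heat kernel estimate is needed.
* **Continuity.** This is proved directly, without parabolic regularity theory for $X$.

Iterating the Chapman–Kolmogorov equation over dyadic times goes back to Jakubowski and Wang [7]. They gain a factor $1/2$ per step from a reflection symmetry of the stable kernel. That symmetry is absent here, and we use shrinking balls and Lemma 2 instead. The one-jump inequality in Section 5 is the idea of [5, Lemma 2]. Lemma 3 follows standard lines, as in [1, Section 3]. All of these arguments are proved below, and no result proved in [1] is used.

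## 2. The unkilled kernel

By (2), we can fix $\beta$ with $\bar\beta<\beta<1\wedge(\alpha-p)$. Put
$$
\gamma=1-\beta/\alpha,\qquad\text{so that}\qquad p/\alpha<\gamma<1 .
$$

**Stability at scale $r$.** Define
$$
J_r(x,y)=\frac1{(|x-y|\vee r)^{d+\alpha}}\,\Phi\Big(\frac{[|x-y|]^2}{[\delta(x)\vee r][\delta(y)\vee r]}\Big).
$$
The argument of $\Phi$ is at most $(1\vee |x-y|/r)^2$, and $2\beta<d+\alpha$. By (1), $tJ_r(x,y)\lesssim r^{-d}$, with comparability when $|x-y|\le r$. Hence (H), (A) and the monotonicity of $\Phi$ give
$$
\bar p_t\asymp tJ_r\lesssim tJ\qquad(t\le T).\tag{3}
$$

Replacing $[|x-y|]$ by $[|x-y|\vee r]$ changes $J_r$ by a factor of at most $\Phi(1)$. The resulting expression depends only on $|x-y|\vee r$, $\delta(x)\vee r$ and $\delta(y)\vee r$. These three numbers change by bounded factors when $x,y$ move by $O(r)$ and $r$ changes by a bounded factor. So, for each fixed $N\ge1$, for $t\le T$, and for points of $\bar D$,
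$$
\bar p_s(x',y')\asymp\bar p_t(x,y)\quad\text{if }\ t/N\le s\le Nt\ \text{ and }\ |x-x'|,\,|y-y'|\le Nr.\tag{4}
$$

Call a Borel function $f\ge0$ on $D$ *$r$-flat* if $f(z)\le Cf(w)$ whenever $|z-w|\le r$. Constants in Lemmas 1 and 2 depend on this $C$. Products of $r$-flat functions are $r$-flat. By (4), the functions $\bar p_s(\cdot,y)$ with $t\le s\le2t$ and $y\in\bar D$ are $r$-flat with a common constant.

**Geometry.** There are $r_0>0$ and $M>1$ such that, for $z\in\bar D$ and $0<\rho\le r_0$, the set
$$
W(z,\rho)=\{w\in D:\ \rho<|w-z|<M\rho,\ \delta(w)>\rho\}
$$
satisfies
$$
|W(z,\rho)|\gtrsim\rho^d.\tag{5}
$$
Indeed, $D$ is uniformly Lipschitz, so for suitable $M$ and $r_0$ the set $B_D(z,M\rho)$ contains a ball of radius $3\rho$. The concentric ball of radius $2\rho$, with $\overline{B(z,\rho)}$ removed, lies in $W(z,\rho)$.

After decreasing $r_0$, we also have, for each fixed $a>-1$,
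$$
\int_{B_D(z,\rho)}\omega_\rho(w)^a\,dw\asymp\rho^d.\tag{6}
$$
For the lower bound, integrate over $W(z,\rho/M)$. The upper bound is trivial if $\delta(z)\ge2\rho$. Otherwise use a boundary chart, where $\delta$ is comparable to the height above the graph, and note that $\int_0^{C\rho}(1\wedge s/\rho)^a\,ds\lesssim\rho$.

**Lemma 1 (boundary weights average out).** *Fix $a>-1$. If $t\le T$ and $f$ is $r$-flat, then $\int\omega_r^a f\asymp\int f$.*

*Proof.* We may assume $r\le r_0$, since $\omega_r\asymp\omega_{r\wedge r_0}$. Use (6) with exponent $0$, then flatness, then (6) with exponent $a$:
$$
r^d\int\omega_r^af\asymp\iint_{|z-w|<r}\omega_r(w)^af(w)\,dz\,dw
\asymp\iint_{|z-w|<r}\omega_r(w)^af(z)\,dw\,dz\asymp r^d\int f.\qquad\square
$$

**Lemma 2 (long moves in short times).** *Let $0<s\le t\le T$, $0<\varepsilon\le1$ and $u\in\bar D$. If $f$ is $r$-flat, then*
$$
\int_{|w-u|\ge\varepsilon r}\bar p_s(u,w)f(w)\,dw\lesssim\varepsilon^{-d-\alpha}\Big(\frac st\Big)^{\gamma}\,\bar P_tf(u),
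$$
*with a constant independent of $\varepsilon$.*

*Proof.* Let $\rho=s^{1/\alpha}$ and $|w-u|\ge\varepsilon r$. Then
$$
|u-w|\vee r\le\frac{|u-w|}{\varepsilon},\qquad
\delta(u)\vee r\le\frac r\rho\,(\delta(u)\vee\rho),\qquad
\delta(w)\vee r\le\frac{\delta(w)\vee\rho}{\omega_r(w)} .
$$
So (1) gives $J_\rho(u,w)\lesssim\varepsilon^{-d-\alpha}(r/\rho)^\beta\omega_r(w)^{-\beta}J_r(u,w)$. By (3), this means
$$
\bar p_s(u,w)\lesssim\varepsilon^{-d-\alpha}(s/t)^\gamma\,\omega_r(w)^{-\beta}\,\bar p_t(u,w).
$$
Multiply by $f(w)$, integrate, and apply Lemma 1 to $\bar p_t(u,\cdot)f$ with $a=-\beta$. $\square$

## 3. Survival and continuity

**Lemma 3.**

*(a) For $x\in D$ and $t\le T$, we have $\mathbb P_x(\zeta>t)\lesssim h_t(x)$.*

*(b) There is $C_0$ such that $\mathbb P_z(\tau_{B(z,\rho/4)}\le t)\le C_0(t/\rho^\alpha)^\gamma$ whenever $\rho\le1$, $\delta(z)\ge\rho/2$ and $t\le\rho^\alpha$.*

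*(c) There are $K\ge1$ and $t_0>0$ such that $\mathbb P_x(\tau_{B_D(x,Kr)}>t)\gtrsim h_t(x)$ for $x\in D$ and $t\le t_0$.*

*Proof.* In (a) and (c), let $Q$ be a boundary point nearest to $x$.

(a) By monotonicity in $t$, we may assume $r\le r_1$. We may also assume $\delta(x)<r/2$. Take $U=B_D(Q,r)$. Markov's inequality, $\Phi\ge1$ and (E) give
$$
\mathbb P_x(\zeta>t)\le\mathbb P_x(X_{\tau_U}\in D)+t^{-1}\mathbb E_x\tau_U\lesssim(\delta(x)/r)^p .
$$

(b) Apply Lemma 2 with $f=1$, $\varepsilon=1/8$, and $\rho^\alpha$ in place of $t$. It gives
$$
\mathbb P_u(|\bar X_s-u|\ge\rho/8)\lesssim(t/\rho^\alpha)^\gamma\qquad(u\in\bar D,\ s\le t).
$$
If $\bar X$ first leaves $B(z,\rho/4)$ at a time $\sigma\le t$, then $|\bar X_t-z|\ge\rho/8$ or $|\bar X_t-\bar X_\sigma|\ge\rho/8$. By the strong Markov property, this has probability $\lesssim(t/\rho^\alpha)^\gamma$. Inside the ball, $\kappa\lesssim\rho^{-\alpha}$ by (2). So the probability of being killed there by time $t$ is $\lesssim t/\rho^\alpha\le(t/\rho^\alpha)^\gamma$.

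(c) Fix $L\ge1$ with $C_0L^{-\alpha\gamma}\le1/2$. Put $\rho=Lr$ and $K=(2M+1)L$. Choose $t_0$ so that $2\rho\le\min(1,r_0,r_1,A_0)$ for $t\le t_0$. If $\delta(x)\ge\rho/2$, then (b) proves the claim.

Otherwise let $U=B_D(Q,\rho)$ and $W=W(Q,2\rho)$. For $u\in U$ and $w\in W$, we have $\rho\le|u-w|\le(2M+1)\rho$ and $\delta(w)\le2M\rho$. Thus (A) gives $J(u,w)\gtrsim\rho^{-d-\alpha}\Phi(\rho/\delta(u))$. By (L), (5) and (E),
$$
\mathbb P_x(X_{\tau_U}\in W)\gtrsim\rho^{-\alpha}\,\mathbb E_x\int_0^{\tau_U}\Phi\Big(\frac\rho{\delta(X_s)}\Big)ds\gtrsim h_t(x).
$$
By (b), after landing in $W$ the process survives within $\rho/4$ of its landing point for a further time $t$, with probability at least $1/2$. Such a path stays in $B_D(x,Kr)$ up to time $t$. $\square$

**Lemma 4.** *The process $X$ has a jointly continuous symmetric transition density $k_t\le\bar p_t$. It satisfies the Chapman–Kolmogorov equation at every point.*

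*Proof.* Since $X$ is a subprocess of $\bar X$, the law of $X_s$ on $D$ under $\mathbb P_x$ has a density $g_{s,x}\le\bar p_s(x,\cdot)$. The Markov property and the symmetry of the semigroup give $P_ag_{s,x}=g_{s+a,x}$ in $L^2(D)$. Hence
$$
k_t(x,y):=\langle g_{s,x},g_{t-s,y}\rangle_{L^2(D)}
$$
does not depend on $s\in(0,t)$. It is a symmetric transition density, is at most $\bar p_t$, and satisfies Chapman–Kolmogorov everywhere.

For $t>2s$, we have $k_t(x,y)=\langle g_{s,x},P_{t-2s}g_{s,y}\rangle$. Compare this with
$$
k^{(s)}_t(x,y)=\langle\bar p_s(x,\cdot),P_{t-2s}\bar p_s(y,\cdot)\rangle .
$$
This function is jointly continuous, because $(P_t)$ is strongly continuous on $L^2$ and
$$
\|\bar p_s(x,\cdot)-\bar p_s(x',\cdot)\|_2^2=\bar p_{2s}(x,x)-2\bar p_{2s}(x,x')+\bar p_{2s}(x',x').
$$
Since $\|\bar p_s(x,\cdot)-g_{s,x}\|_1=\mathbb P_x(\zeta\le s)$,
$$
|k_t^{(s)}(x,y)-k_t(x,y)|\le\|\bar p_{t-2s}\|_\infty\big(\mathbb P_x(\zeta\le s)+\mathbb P_y(\zeta\le s)\big).
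$$
By (H) and Lemma 3(b), the right side tends to $0$ as $s\downarrow0$, locally uniformly on $(0,\infty)\times D\times D$. $\square$

## 4. The upper bound

By Lemmas 3(a) and 4, the next proposition applies to the density of $X$.

**Proposition 5.** *Let $(k_t)$ be any symmetric kernels on $D$ that satisfy the Chapman–Kolmogorov equation. Suppose that $0\le k_t\le\bar p_t$ and $\int k_t(x,w)\,dw\lesssim h_t(x)$ for $t\le T$. Then*
$$
k_t(x,y)\lesssim h_t(x)h_t(y)\,\bar p_t(x,y)\qquad(t\le T,\ x,y\in D).
$$

*Proof.* It suffices to prove
$$
\int k_t(x,w)\,\bar p_t(w,y)\,dw\lesssim h_t(x)\,\bar p_t(x,y).\tag{7}
$$
Indeed, applying (7) at each end gives
$$
k_{3t}(x,y)\le\iint k_t(x,w)\,\bar p_t(w,v)\,k_t(v,y)\,dw\,dv\lesssim h_t(x)h_t(y)\,\bar p_t(x,y).
$$
The proposition follows, since $h_t\asymp h_{3t}$ and $\bar p_t\asymp\bar p_{3t}$.

To prove (7), fix $t,x,y$ and write $m=\bar p_t(x,y)$. For $n\ge0$, set
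$$
t_n=2^{-n}t,\qquad B_n=B_D\Big(x,\frac r{n+1}\Big),\qquad f_n=\bar p_{2t-t_n}(\cdot,y),
$$
and
$$
a_n=\int_{D\setminus B_n}k_{t_n}(x,w)f_n(w)\,dw .
$$
Then $\bar P_{t_n}f_{n-1}=f_n$ for $n\ge1$. By (4), uniformly in $n$, the functions $f_n$ are $r$-flat, and both $f_n$ and $\bar P_tf_n$ are $\lesssim m$ on $B_0$.

The part of the integral (7) over $B_0$ is therefore $\lesssim h_t(x)m$. The remaining part is $a_0$.

For $n\ge1$, Chapman–Kolmogorov and $k\le\bar p$ give
$$
a_{n-1}\le\int k_{t_n}(x,u)\left(\int_{D\setminus B_{n-1}}\bar p_{t_n}(u,w)f_{n-1}(w)\,dw\right)du .
$$
Split the outer integral according to the position of $u$.

* If $u\notin B_n$, bound the inner integral by $f_n(u)$. These $u$ contribute at most $a_n$.
* If $u\in B_n$, then $|w-u|\ge r/(n(n+1))$ in the inner integral. By Lemma 2, that integral is $\lesssim n^{2(d+\alpha)}2^{-n\gamma}m$. The total mass of $k_{t_n}(x,\cdot)$ is $\lesssim h_{t_n}(x)\le2^{np/\alpha}h_t(x)$.

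Hence, with $C$ independent of $n$,
$$
a_{n-1}\le a_n+C\,n^{2(d+\alpha)}\,2^{-n(\gamma-p/\alpha)}\,h_t(x)\,m.\tag{8}
$$
Lemma 2 with $u=x$ also gives $a_n\lesssim(n+1)^{d+\alpha}2^{-n\gamma}m$, so $a_n\to0$. Since $\gamma>p/\alpha$, summing (8) over $n\ge1$ yields $a_0\lesssim h_t(x)m$. This proves (7). $\square$

## 5. The lower bound

We prove that
$$
k_t(x,y)\gtrsim h_t(x)h_t(y)\,\bar p_t(x,y)\qquad(t\le T).\tag{9}
$$
Take $K$ and $t_0$ from Lemma 3(c), and decrease $t_0$ so that $4Kt_0^{1/\alpha}\le r_0$.

**Step 1: $t\le t_0$ and $|x-y|\ge2Kr$.** The sets $U=B_D(x,Kr)$ and $V=B_D(y,Kr)$ are disjoint. By Lemma 4, $k_{t-s}(X_s,y)$, $0\le s<t$, is a nonnegative right-continuous martingale, taken to be $0$ after killing. Optional stopping and (L) give
$$
\begin{aligned}
k_t(x,y)&\ge\mathbb E_x\big[k_{t-\tau_U}(X_{\tau_U},y);\ \tau_U<t,\ X_{\tau_U}\in V\big]\\
&\ge\mathbb E_x\int_0^{\tau_U\wedge t}\!\!\int_VJ(X_s,v)\,k_{t-s}(v,y)\,dv\,ds\\
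&\ge\mathbb P_x(\tau_U>t)\;\mathbb P_y(\tau_V>t)\;\inf_{U\times V}tJ .
\end{aligned}
$$
The last line uses $\int_Vk_{t-s}(v,y)\,dv=\mathbb P_y(X_{t-s}\in V)\ge\mathbb P_y(\tau_V>t)$. By (3) and (4), the infimum is $\gtrsim\bar p_t(x,y)$. Lemma 3(c) now gives (9).

**Step 2: $t\le t_0$ and $|x-y|<2Kr$.** Every $z\in W=W(x,4Kr)$ has $\delta(z)>r$. Its distances from $x$ and $y$ lie between $2Kr$ and $(4M+2)Kr$. Step 1 at time $t/2$, together with (4) and (5), gives
$$
k_t(x,y)\ge\int_Wk_{t/2}(x,z)k_{t/2}(z,y)\,dz\gtrsim h_t(x)h_t(y)\,r^{-2d}|W|\gtrsim h_t(x)h_t(y)\,r^{-d}.
$$
Since $\bar p_t\lesssim r^{-d}$, this proves (9).

**Step 3: all $t\le T$.** Suppose (9) holds at time $t$ for all pairs of points. Lemma 1 with $a=2p$ gives
$$
k_{2t}(x,y)\gtrsim h_t(x)h_t(y)\int\bar p_t(x,z)\,\omega_r(z)^{2p}\,\bar p_t(z,y)\,dz\asymp h_t(x)h_t(y)\,\bar p_{2t}(x,y).
$$
As $h_t\ge h_{2t}$, (9) holds at time $2t$. Finitely many doublings extend it from $(0,t_0]$ to $(0,T]$.

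## 6. Proof of the Theorem

Continuity is Lemma 4.

**(i)** Proposition 5 and (9) give $k_t(x,y)\asymp h_t(x)h_t(y)\bar p_t(x,y)$. Integrate in $y$ and use Lemma 1 with $a=p$:
$$
\mathbb P_x(\zeta>t)\asymp h_t(x)\int\omega_r(y)^p\,\bar p_t(x,y)\,dy\asymp h_t(x).
$$
This proves (i).

**(ii)** This is the usual ground state argument. Since $D$ is bounded, (i) gives $k_T(x,y)\asymp\delta(x)^p\delta(y)^p$. In particular, $P_T$ is compact and self-adjoint, with a positive kernel. Its largest eigenvalue $e^{-\lambda_1T}$ therefore has an eigenfunction $\varphi\ge0$. Choose the version $\varphi=e^{\lambda_1T}P_T\varphi$. Then $\varphi\asymp\delta^p$, and so $k_T(x,y)\asymp\varphi(x)\varphi(y)$.

Applying $P_{t-T}$ in the variable $x$ gives
$$
k_t(x,y)\asymp e^{-\lambda_1(t-T)}\varphi(x)\varphi(y)\asymp e^{-\lambda_1t}\delta(x)^p\delta(y)^p\qquad(t\ge T).
$$
Also $\delta(x)^p\asymp h_1(x)\asymp\mathbb P_x(\zeta>1)$. Finally, $\varphi\asymp\delta^p$ is not almost everywhere constant, so
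$$
\lambda_1\|\varphi\|_2^2\ge\tfrac12\iint(\varphi(x)-\varphi(y))^2J(x,y)\,dx\,dy>0.\qquad\square
$$

## Appendix: conditions (B1), (B2) and (K)

These are the remaining hypotheses of [1]. They are used above only through (2) and (E).

**(B1)** If $\alpha\ge1$, there is $\theta_0>\alpha-1$ such that, for $x,y\in D$,
$$
|\mathcal B(x,x)-\mathcal B(x,y)|\lesssim\Big(\frac{|x-y|}{\delta(x)\wedge\delta(y)\wedge\widehat R}\Big)^{\theta_0}.
$$

**(B2)** There are $\nu\in(0,\eta)$, $\theta_1,\theta_2>0$ and a Borel function $F_0\ge0$ on $\{z_d>-1\}$ with the following property. Let $Q\in\partial D$ and $R=\widehat R/8$. Use the boundary coordinates $z=(\tilde z,z_d)$ at $Q$, whose last axis is the inner normal. For all $x,y$ in
$$
\{z:\ |\tilde z|<R/4,\ \ 4R^{-\nu}|\tilde z|^{1+\nu}<z_d<R/2\}
$$
and for $v\in\{x,y\}$,
$$
\big|\mathcal B(x,y)-\mathcal B(v,v)F_0((y-x)/x_d)\big|\lesssim(\ell_+/\ell_-)^{\theta_1}\,\ell_+^{\theta_2}.
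$$
Here $\ell_+$ and $\ell_-$ are the largest and smallest of $|x-y|$, $\delta(x)$ and $\delta(y)$.

Put $F(z)=\frac12\big(F_0(z)+F_0(-z/(1+z_d))\big)$. For $(\alpha-1)_+\le q<\alpha-\bar\beta$, define
$$
C(q)=\int_{\mathbb R^{d-1}}\int_0^1\frac{(s^q-1)(1-s^{\alpha-1-q})}{(1-s)^{1+\alpha}}\,
\frac{F((s-1)\tilde u,\,s-1)}{(1+|\tilde u|^2)^{(d+\alpha)/2}}\,ds\,d\tilde u .
$$
When $d=1$, the variables $\tilde z$ and $\tilde u$ are omitted.

**(K)** There are $\theta_3>0$ and $0\le\kappa_0<\lim_{q\uparrow\alpha-\bar\beta}C(q)$, with $\kappa_0>0$ if $\alpha\le1$, such that
$$
|\kappa(x)-\kappa_0\mathcal B(x,x)\delta(x)^{-\alpha}|\lesssim\delta(x)^{\theta_3-\alpha}\ \text{ if }\delta(x)<1,\qquad\kappa(x)\lesssim1\ \text{ if }\delta(x)\ge1 .
$$

The exponent $p$ is the unique solution of $C(p)=\kappa_0$ in $[(\alpha-1)_+,\alpha-\bar\beta)$, and it is positive; see [3].
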